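# Metric Tree Edit Distance in $\tilde O(n+k^5)$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Weighted Tree Edit Distance problem, we are given two ordered labeled forests with $n$ nodes in total and a cost of at least $1$ for every node edit. The task is to find the minimum cost $k$ of transforming one forest into the other. The problem goes back to Tai [J. ACM'79], and its cubic complexity is essentially optimal under the All-Pairs Shortest Paths hypothesis, so recent work has concentrated on small $k$. Das, Gilbert, Hajiaghayi, Kociumaka, and Saha [STOC'23] achieved $O(n+k^{15})$ time through a kernel with $O(k^5)$ nodes. Kociumaka and Shahali [ESA'25] improved the running time to $O(n+k^6\log k)$.

We give a deterministic $O(n+k^5\operatorname{polylog}k)$-time algorithm for arbitrary metric costs. Our main structural result is a localization theorem. Given any solution of cost at most $K$, and after shortening periodic parts, we find in near-linear time a set of $\tilde O(K^3)$ nodes outside which optimal solutions agree with the given one. The difficulty is that a disagreement on one side of a path can force a disagreement on the other side, far from every edit of the given solution. We show that each place where this can happen is also expensive to pass, so only a few of them are within reach.

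## 1 Introduction

Comparing two ordered trees is a basic task in the analysis of RNA structures, structured documents, and source code. The standard measure is the *tree edit distance* [Tai79], the minimum total cost of node insertions, deletions, and relabelings that turn one forest into the other.

Costs are given by a function $w$ on pairs from $\Sigma\cup\{\varepsilon\}$, where $\Sigma$ is the set of labels and $\varepsilon$ stands for a missing node. The function is *normalized* if $w(a,a)=0$ and $w(a,b)\ge1$ for $a\ne b$. It is a *metric* if it is symmetric and satisfies the triangle inequality.

> **MetricTreeEditDistance**$(F,G,w)$
> **Input:** Forests $F,G$ with $n$ nodes in total, and oracle access to a normalized metric $w$.
> **Output:** The distance $k=\mathrm{ted}^w(F,G)$.

Tai's $O(n^6)$-time algorithm was improved to $O(n^4)$ [ZS89], $O(n^3\log n)$ [Kle98], and $O(n^3)$ [DMRW09]. With general weights, the problem is equivalent to All-Pairs Shortest Paths (APSP) [BGMW20, NPS+25].

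A second line of work assumes that $k$ is small. For unit costs, Touzet [Tou05] achieved $O(nk^3)$ time, Akmal and Jin [AJ21] achieved $O(nk^2\log n)$, and Das et al. [DGH+22] achieved $\tilde O(n+k^{15})$. (Throughout, $\tilde O$ hides polylogarithmic factors.) A kernel with $O(k^5)$ nodes [DGH+23] then gave $O(n+k^7\log k)$ time for unit costs and $O(n+k^{15})$ time for weights satisfying the triangle inequality. Kociumaka and Shahali [KS25] reduced both bounds to $O(n+k^6\log k)$, which is the best published running time of this form.

We lower the exponent for all metric costs.

**Theorem 1.1 (Main theorem).** *MetricTreeEditDistance can be solved deterministically in $O(n+k^5\operatorname{polylog}k)$ time.*

For every constant $\eta>0$, this running time is linear for $k\le n^{1/5-\eta}$. It is polynomially smaller than the earlier bounds for metric costs when $n^{1/6+\eta}\le k\le n^{1/3-\eta}$. The costs may be arbitrarily large real numbers.

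Two questions remain open. First, our proof uses symmetry, whereas [KS25] does not, so the exponent $6$ stands for asymmetric costs. Second, we do not show that $5$ is optimal. The APSP-hardness of [BGMW20] only excludes exponents below $3$. (It carries over to normalized metrics by using disjoint alphabets, unit insertions and deletions, and relabelings that cost at most $2$.)

**Our structural result.** The core of Theorem 1.1 is a reduction that turns an approximate solution into a small exact instance.

**Theorem 1.2 (Near-cubic instances).** *Suppose we are given forests with $N$ nodes, a normalized metric, an integer $K\ge2$, and a mapping of cost at most $K$. In $\tilde O(N)$ time, one can construct forests with $O(K^3\log^2K)$ nodes and a normalized weight function that have the same tree edit distance.*

**Related work.** For strings, the distance can be computed in $O(n+k^2)$ time with unit costs [LV88] or integer metrics [Wan26], and in $\tilde O(n+k^3)$ time with arbitrary normalized weights [CKW23].

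Several of our ingredients are known.

- Improving an approximate alignment while gradually changing the weights comes from [CKW23, GK25]. So does the observation that two disjoint cheap alignments force repetitiveness.
- The graph obtained by overlaying alignments was studied in [KNW24].
- The shortening of horizontal and vertical powers is due to [DGH+22, DGH+23].
- Our initial approximation combines the shifted hierarchical matching of [AKO10], developed for trees in [HKNS26], with the lazy splitting of pieces in [DGH+25].

Our main contribution is the localization argument of Sections 6 and 7.

## 2 Technical Overview

We overlay the parenthesis strings of $F$ and $G$ along the given mapping $B$, so that $B$ becomes the identity. An optimal mapping $S$ moves some parentheses. Its *displacement* at a position is the total weight that it carries across this position. We want a small set, computed without knowing $S$, that contains all positions of positive displacement.

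**Displacement is expensive to maintain.** Once periodic parts are shortened, keeping a positive displacement of $O(d)$ along $\Theta(d^2K)$ positions requires $\Omega(d)$ edits. We call a stretch of this length a *cell* at scale $d$.

**Displacement must be forced.** At scale $d$, we cut the string into $O(K/d)$ *zones*, on each of which $B$ costs much less than $d$. By the triangle inequality, it does not pay to create displacement $d$ inside a zone and then remove it. The exception is when $S$ moves nodes whose other parenthesis lies in another zone. Such nodes form $O(K/d)$ nested families, called *bundles*.

**Forcing places are obstacles.** A bundle may contain many cells where one side could force displacement on the other. If this happens in some cell, then $S$ makes comparably long moves all the way from that cell to an end of the bundle. It therefore pays $\Omega(d)$ for every similar cell on the way. So it suffices to keep $\tilde O(K/d)$ such cells at each end of each bundle. Their total length is $\tilde O((K/d)^2\cdot d^2K)=\tilde O(K^3)$ at every scale.

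**Roadmap.** Section 4 defines displacement, and Section 5 treats periodicity. Section 6 proves an exchange lemma, from which Section 7 derives the localization theorem. Section 8 computes the initial mapping, and Section 9 assembles the algorithm.

## 3 Preliminaries

We identify a forest with its balanced string of labeled parentheses and write $\|a\|=w(a,\varepsilon)$. A *mapping* from $F$ to $G$ is a partial injection on nodes whose induced map on parentheses is increasing. Its *edits* are the unmatched nodes and the matched pairs with different labels. Its *cost* is the total weight of its edits.

The minimum cost of a mapping is $\mathrm{ted}^w(F,G)$ [Tai79]. We write $\mathrm{ted}^w_{\le k}$ for this value if it is at most $k$, and for $\infty$ otherwise. Labels are polynomially bounded integers. Weights can be retrieved, added, subtracted, and compared in constant time.

**Fact 3.1 (Universal kernel; [DGH+23, Corollary 3.20]).** *Given forests and an integer $k\ge1$, one can construct in linear time forests with $O(k^5)$ nodes that have the same value $\mathrm{ted}^w_{\le k}$ for every normalized $w$ satisfying the triangle inequality.*

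**Fact 3.2 (Banded dynamic program; [KS25]).** *For forests with $N$ nodes and any normalized $w$, the distance $k$ can be computed in $O(N(k+1)^2\log N)$ time. Tracing back the dynamic program yields an optimal mapping. The triangle inequality is not required.*

A *run* in a string is a maximal periodic fragment whose *exponent*, the ratio of its length to its smallest period, is at least $2$.

**Fact 3.3 (Runs; [KK99, FW65]).** *All runs of a length-$N$ string can be listed in $O(N\log N)$ time. Two distinct runs with periods at most $R$ share fewer than $2R$ symbols.*

A *cluster* consists of the nodes of some consecutive sibling subtrees, possibly without the proper descendants of one of these nodes. Roots count as siblings. The parentheses of a cluster form one or two maximal intervals.

**Fact 3.4 (Top trees; [BGLW15]).** *For a nonempty forest with $N$ nodes, one can build in $O(N)$ time a binary tree of clusters with $O(\log N)$ levels. Its root is the whole forest, its leaves are single nodes, and the children of a cluster partition it.*

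Fact 3.4 follows from the edge version in [BGLW15] by adding a root and identifying each edge with its lower endpoint.

## 4 The Timeline and Displacement

In Sections 4–7, we fix a normalized metric $w$, an integer $K\ge2$, and a mapping $B$ of cost at most $K$. We put $R=18K$. This section describes other mappings relative to $B$.

### 4.1 Items, Arcs, and Chains

An *item* is a pair of $B$ or a node unmatched by $B$. Items of the first kind are *shared*, and the others are *one-sided*. An item $z$ has a label $f(z)$ in $F$ and a label $g(z)$ in $G$, one of which may be $\varepsilon$. Put
$$\beta(z)=w(f(z),g(z)),\qquad \varphi(z)=\max(\|f(z)\|,\|g(z)\|)\ge1.$$
The item is *clean* if $\beta(z)=0$. One-sided items satisfy $\varphi(z)=\beta(z)$.

Merge the two parenthesis strings, keeping the order of each and identifying the parentheses matched by $B$. The result is the *timeline*, a sequence of *columns* $0,\dots,N-1$. Each item has two columns $\mathrm{op}(z)<\mathrm{cl}(z)$, which delimit its *span*. The spans of shared items are nested or disjoint.

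Column $p$ lies between *positions* $p$ and $p+1$. Thus, an interval of columns has two *end positions* and some *inner positions*. Columns inherit the properties and values of their items, and we sum values over sets.

A mapping $S$ from $F$ to $G$ is now a partial injection on items that is increasing on columns.

- An item $z$ is *fixed* if $S(z)=z$.
- A pair $y\to z$ with $z=S(y)\ne y$ is an *arc*.
- The two *legs* of an arc join the opening columns and the closing columns of its ends.
- The *span* of a leg is the closed interval $I$ between its columns, and its *width* is $\varphi(I)$.
- For $y\in\operatorname{dom}S$, the value $\mathrm{len}(y)$ is the sum of the widths of its two outgoing legs, or $0$ if $y$ is fixed.

Since $S$ is increasing, the legs entering and leaving a column lie on opposite sides of it. Hence, the items that are not fixed split into *chains* $z_1\to\dots\to z_t$ with $t\ge1$, along which both columns move monotonically. The cost of $S$ is the sum of $\beta$ over fixed items plus, for every chain,
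$$\|g(z_1)\|+\sum_{i<t}w(f(z_i),g(z_{i+1}))+\|f(z_t)\|.$$

### 4.2 Charges and Displacement

**Definition 4.1 (Charges, loads, and displacement).** Let $\mathrm{out}(z)=w(f(z),g(S(z)))$ and $\mathrm{in}(z)=w(f(S^{-1}(z)),g(z))$, where a missing item has label $\varepsilon$. The *charge* of $z$ is
$$\kappa(z)=\min\bigl(\varphi(z),\ \beta(z)+\mathrm{in}(z)+\mathrm{out}(z)\bigr).$$
We call $z$ *busy* if $\kappa(z)>0$, in which case $\kappa(z)\ge1$.

The *load* of an arc $y\to z$, and of each of its legs, is $\min(\|f(y)\|,\|g(z)\|)\ge1$. The *displacement* $\delta(x)$ is the total load of the legs that cross position $x$.

An item that is not busy is clean and has an image and a preimage with its own label. Let $\psi^+(z)$ and $\psi^-(z)$ be the loads of the arcs leaving and entering $z$, or $0$ if there is no such arc.

**Lemma 4.2 (Basic estimates).** *Every mapping $S$ satisfies the following.*

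1. *If $z$ is not fixed, then $\varphi(z)-\kappa(z)\le\psi^\pm(z)\le\varphi(z)$.*
2. *We have $|\delta(p+1)-\delta(p)|\le\kappa(p)$, and the difference is $0$ if no leg ends at $p$. If $p$ is fixed, then $\delta(p)=\delta(p+1)=0$.*
3. *If $I$ is the span of a leg, then $\delta\le\varphi(I)$ at all inner and end positions of $I$. Moreover, $\varphi(I)\le\kappa(I)+2\delta(x)$ for some inner position $x$.*
4. *Removing an arc increases the cost by at most twice its load and decreases no charge.*

*If $S$ costs at most $K$, then the columns have total charge at most $6K$, we have $\delta\le6K$, and every leg has width at most $R$.*

*Proof.* (1) The upper bound is immediate. If $z$ lacks an image or a preimage, then $\kappa(z)=\varphi(z)$ by the triangle inequality. So either the lower bound is trivial, or both arcs exist and $\kappa(z)=\beta(z)+\mathrm{in}(z)+\mathrm{out}(z)$. In the latter case,
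$$\psi^+(z)\ge\|f(z)\|-\mathrm{out}(z)\ge\varphi(z)-\beta(z)-\mathrm{out}(z).$$
The bound for $\psi^-$ is symmetric.

(2) Across a column of $z$, the displacement changes by $\pm(\psi^+(z)-\psi^-(z))$. No leg passes over a fixed column.

(3) By monotonicity, a leg crossing a position of $I$ has an endpoint in $I$. Each column is an endpoint of at most one leg crossing a given position. This proves the first claim.

For the second, assume by symmetry that the leg goes from $p$ to $q>p$. No column of $I$ is fixed, and every leg leaving a column of $[p,q)$ crosses position $q$. By (1), $\varphi([p,q))\le\kappa([p,q))+\delta(q)$ and $\varphi(q)\le\kappa(q)+\delta(q)$.

(4) The increase $\|f(y)\|+\|g(z)\|-w(f(y),g(z))$ is at most twice the load. The two affected charges become $\varphi(y)$ and $\varphi(z)$.

Finally, the items have total charge at most $K+2K$. The remaining bounds follow from (2), (3), and $\delta(0)=0$. ∎

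## 5 Periodicity and the Cost of Displacement

This section shortens the periodic parts of the timeline. It then shows that every long stretch of positive displacement accounts for an edit.

**Definition 5.1 (Powers).** A *horizontal power* of exponent $e$ is an interval of clean columns spelling $Q^e$ for a nonempty forest $Q$.

A *vertical power* of exponent $e$ is given by clean items $s_0,\dots,s_e$, each nested in the previous one. For all $1\le i\le e$, the intervals $[\mathrm{op}(s_{i-1}),\mathrm{op}(s_i))$ and $(\mathrm{cl}(s_i),\mathrm{cl}(s_{i-1})]$ must be clean and spell the same pair of strings.

A power is *short* if each repeated string has length at most $R$. The timeline is *reduced* if it has no short power of exponent $7R$.

The next lemma applies the periodicity reductions of [DGH+23] to the whole timeline.

**Lemma 5.2 (Periodicity reduction).** *In $\tilde O(N)$ time, one can delete clean items so that the timeline becomes reduced and $\mathrm{ted}^{w'}_{\le K}(F,G)$ is preserved for every normalized $w'$.*

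*Proof.* Let $H$ be the forest of clean items, with every other column added as a leaf with a fresh label. The *layer* between a node and its child is the pair of strings left after removing the child's span from the node's span. The repeated *unit* of a power is a sequence of trees or of layers. It is *primitive* if this sequence is not a repetition of a shorter one.

*Step 1: for a primitive unit, all exponents of at least $5R$ are equivalent.* Consider a mapping with at most $K$ edits. It has at most $6K$ busy columns, so it moves each column by at most $6K$.

Ignore $6K$ copies of the unit at each end of the power, and group the rest into at least $39K$ pairs of consecutive copies. At most $6K$ pairs contain a busy column. For at most $6K$ pairs, a busy column interrupts the image of one of their intervals.

Any other pair is mapped into the power by label-preserving translations of its one or two intervals. Its first copy is therefore mapped, tree by tree or layer by layer, onto an occurrence of the unit. By primitivity, this occurrence is one of the copies. Removing or doubling the copy in $F$ and its image in $G$ changes the exponent by one and keeps the edits.

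*Step 2: shortening runs in a string.* Take every run with period at most $R$ and exponent at least $5R+1$. Delete whole periods, starting $2R$ symbols from its left end, until its exponent lies in $[5R,5R+1)$. By Fact 3.3, the deletions do not interfere with each other, and the shortened runs remain maximal.

No run with period at most $R$ and exponent at least $5R+1$ remains. If one contained a point of deletion, it would share $2R$ symbols with a shortened run and hence equal it. Otherwise, it would be part of a run of the old string that we shortened.

*Step 3: applying this to $H$.* Call a node *big* if its span has more than $R$ columns. First, apply Step 2 to every list of siblings. Equal small subtrees are represented by equal symbols, and big ones by fresh symbols. Next, apply Step 2 to the string of layers along every maximal path of nodes that have exactly one big child. The symbols can be assigned by sorting, and Step 1 justifies all deletions.

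Big nodes that survive stay big, so the second pass creates no short horizontal power of exponent $5R+1$. A short vertical power, without its $R$ innermost copies, lies on one of the processed paths. Its exponent is thus less than $6R+1$. ∎

From now on, **the timeline is reduced and $S$ is an optimal mapping.** In particular, $S$ costs at most $K$. For an integer $d\ge1$, put $L=40dR$. An interval of $L$ columns is *displaced* if $0<\delta<4d$ at all its inner positions.

**Lemma 5.3 (Displaced intervals have witnesses).** *Every displaced interval $J$ has a busy* witness *column, lying in $J$ or in the span of a shared item with a column in $J$. Among pairwise disjoint displaced intervals, at most three have the same witness.*

*Proof.* If $J$ contains a busy column, we use it. Otherwise, let $J'$ be $J$ without $R$ columns at each end.

*Step 1: periodicity.* All columns of $J$ have images and preimages, and none is fixed. Hence, $S$ acts on $J'$ as a label-preserving translation by $\pm q$, where $0<q<R$. The middle position is crossed by $q$ legs, so $q<4d$. Thus, $J'$ has period $q$ and contains at least $7R+2$ periods.

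If a period had equally many opening and closing parentheses, one of its rotations would be a forest. This would give a forbidden horizontal power. By symmetry, assume that openings prevail.

*Step 2: the witness.* Some rotation of the period has more openings than closings in every nonempty prefix. This gives nested items $s_0,\dots,s_{7R}$ that open in $J'$ at distances $q$, with consecutive ones joined by arcs. In particular, their consecutive closing columns are less than $R$ apart.

Suppose that $J^*=[\mathrm{cl}(s_{7R}),\mathrm{cl}(s_0)]$ has no busy column. Then $S$ gives label-preserving bijections between the consecutive intervals $(\mathrm{cl}(s_i),\mathrm{cl}(s_{i-1})]$. This is a forbidden vertical power. So we can choose the witness in $J^*$.

*Step 3: multiplicity.* Consider another interval of this kind to the right of $J$, with outermost item $\tilde s_0$. The span of $\tilde s_0$ has more than $R$ columns, so it does not fit between two consecutive columns $\mathrm{cl}(s_i)$. It therefore lies inside $s_{7R}$ or after $s_0$, and it avoids $J^*$.

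Hence, a column is the witness of at most one interval containing it, one where openings prevail, and one where closings prevail. ∎

## 6 Zones, Bundles, and the Exchange Lemma

This section fixes an integer scale $1\le d\le6K$ and bounds the displacement in regions where $B$ is cheap.

### 6.1 Zones and Bundles

Scan the timeline while summing $\beta$. Whenever a column would raise the sum above $d/10^4$, declare it a *breakpoint* and restart the sum after it. There are $O(K/d)$ breakpoints. The maximal intervals of other columns are *proper zones*, and each breakpoint is a zone on its own.

**Definition 6.1 (Local items and bundles).** A shared item is *local* if its columns lie in one zone, and *linked* otherwise. A *local tree* is a maximal span of a local item.

A *bundle* is the set of all linked items that open in one given zone and close in another given zone. Its two *sides* are its set of opening columns and its set of closing columns.

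**Observation 6.2 (Structure of bundles).** *Local trees contain no linked columns. The items of a bundle are nested, and each side is contiguous among the linked columns of its zone. There are $O(K/d)$ nonempty bundles.*

*Proof.* Spans of shared items do not cross, which gives the first two claims. It also implies that, within a zone, linked closings precede linked openings. Each of these two groups is nested, so the zones of their other columns are monotone. Finally, the bundles are the edges of an outerplanar graph on the zones. ∎

### 6.2 The Exchange Lemma

For an interval $I$ within a proper zone, an arc is *anchored in $I$* if both its ends are shared, at least one is linked, and one of its legs lies in $I$. Let $W(I)$ be the total load of these arcs.

**Lemma 6.3 (Exchange lemma).** *Let $I$ be either*

- *(a) an interval within a proper zone, or*
- *(b) the set $[\mathrm{op}(s),\mathrm{op}(t)]\cup[\mathrm{cl}(t),\mathrm{cl}(s)]$, where $s\ne t$ belong to one bundle and $s$ encloses $t$.*

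*Let $X$ be $d/5000$ plus the sum of $\delta$ over the end positions of $I$. In case (a), add $W(I)$ to $X$. Then $\delta\le20X$ at all positions of $I$. Moreover, the columns of $I$, excluding the linked ones in case (a), have total charge at most $20X$.*

*Proof.* We detach $I$ from its surroundings and replace $S$ by the identity there.

*Step 1: removing arcs.* Remove the following arcs from $S$:

- those with a leg crossing an end position of $I$;
- those incident to a one-sided item with a column in a zone meeting $I$;
- in case (a), those anchored in $I$.

A one-sided item $z$ has at most one arc, of load at most $\beta(z)$. So the total removed load is at most $X$, and the resulting mapping $S^\circ$ costs at most $\mathrm{cost}(S)+2X$.

*Step 2: the items to reset.* In case (a), let $J$ be the union of $I$ and the local trees meeting it. In case (b), let $J=I$. Let $V$ be the set of shared items with both columns in $J$.

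An item outside $V$ with a column in $J$ is one-sided or, in case (a), is linked with a column in $I$. In either case, it has no arc in $S^\circ$. Also, no leg of $S^\circ$ crosses an end position of $I$. Hence, a leg of an arc with both ends outside $V$ passes over no column of $J$.

We therefore obtain a valid mapping $S'$ by taking the identity on $V$ together with the pairs of $S^\circ$ that avoid $V$.

*Step 3: chains.* If a chain of $S^\circ$ contains an item of $V$ with a column in $I$, then all its items have a column in $I$. So the chain lies in $V$.

Only in case (a) can a chain lie partly in $V$. Its opening columns then move monotonically on one side of $I$, and an item of the chain belongs to $V$ exactly if it opens in $J$. So the part in $V$ is a prefix or a suffix of the chain.

Suppose that it is the suffix $z_j,\dots,z_t$. By symmetry of $w$ and the triangle inequality,
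$$\|f(z_{j-1})\|\le\sum_{i=j}^{t}\bigl(w(f(z_{i-1}),g(z_i))+\beta(z_i)\bigr)+\|f(z_t)\|.$$
Thus, resetting the suffix increases the cost by at most $2\sum_{i\ge j}\beta(z_i)$. The same holds for a prefix.

*Step 4: optimality.* Let $\Gamma$ be the total cost of the chains of $S^\circ$ contained in $V$. The items of $V$ satisfy $\beta(V)\le d/10^4\le X/2$. We have
$$\mathrm{cost}(S)\le\mathrm{cost}(S')\le\mathrm{cost}(S)+2X-\Gamma+2\beta(V),$$
so $\Gamma\le3X$.

Under $S^\circ$, the items of $V$ with a column in $I$ have total charge at most $2\Gamma+3\beta(V)\le7.5X$. Their columns thus have total charge at most $15X$. By Lemma 4.2(4), the same bound holds under $S$. One-sided columns add at most $X$.

Only these columns of $V$ are endpoints of legs of $S^\circ$ in $I$. By Lemma 4.2(2), the displacement of $S^\circ$ on $I$ is at most $15X$. The removed arcs add at most $2X$. ∎

## 7 The Localization Theorem

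This section proves our main structural result.

**Theorem 7.1 (Localization theorem).** *Given a reduced timeline, one can compute in $\tilde O(N)$ time a set $M$ of $O(K^3\log^2K)$ positions such that every optimal mapping has displacement $0$ outside $M$.*

We construct sets $M_d$ for decreasing powers of four $d$, with the invariant
$$\delta(x)\ge d\ \Longrightarrow\ x\in M_d.\tag{1}$$
For $d>6K$, we take $M_d=\varnothing$. The output is $M=M_1$, which suffices because every load is at least $1$. Fix $d\le6K$, and assume that (1) holds at all larger scales.

### 7.1 Blocked Items and Heavy Cells

Put $r=2000dL=\Theta(d^2K)$ and $m=1200$. The *cells* are the intervals $[ir,(i+1)r)$, viewed as sets of columns or of positions. The *neighborhood* of a cell consists of the cell and its two neighbors.

An item is *shallow* if one of its columns is a breakpoint or is separated from a breakpoint by columns of total $\varphi$-weight less than $mR$. Otherwise, it is *deep*. Legs have width at most $R$. So, for $m$ steps along a chain from a deep item, in either direction, both columns stay in their zones.

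**Definition 7.2 (Blocked items and heavy cells).** Fix a bundle and one of its sides. For distinct items $s,t$ of the bundle, let $\mathrm{near}(s,t)$ be the $\varphi$-weight of the closed interval between their columns on this side. Let $\mathrm{tot}(s,t)$ be the sum of the corresponding weights on both sides.

The item $s$ is *$\sigma$-blocked* if, in at least one of the two directions along the bundle, there is no $t$ with
$$\mathrm{near}(s,t)<d/100\qquad\text{and}\qquad\mathrm{tot}(s,t)\ge\sigma.$$
A cell is *$\sigma$-heavy* if its columns on this side that belong to deep $\sigma$-blocked items have total $\varphi$-weight at least $d/300$.

These notions do not depend on $S$. The next lemma shows that $S$ pays for every heavy cell that it passes with long moves.

**Lemma 7.3 (Heavy cells are obstacles).** *Fix a side, a number $\sigma>0$, and a set $\mathcal C$ of $\sigma$-heavy cells on which $\delta<4d$. Suppose that $\mathrm{len}(y)\ge\sigma/600$ for every $y\in\operatorname{dom}S$ of the bundle whose column on this side lies in the neighborhood of a cell of $\mathcal C$. Then $|\mathcal C|\le CK/d$ for an absolute constant $C$.*

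*Proof.* A cell on which $\delta>0$ throughout splits into $2000d$ displaced intervals. By Lemma 5.3, there are $O(K/d)$ such cells in $\mathcal C$.

Consider any other cell of $\mathcal C$, with neighborhood $U$. Since $\delta$ vanishes somewhere in the cell, we have $\delta\le\kappa(U)$ on $U$. We show that $\kappa(U)=\Omega(d)$, which suffices because the total charge is at most $6K$.

Consider the deep $\sigma$-blocked items of the cell. By the hypothesis, none of them is fixed. Since $mR\le r$, their chains stay in $U$ on this side for $m$ steps in both directions.

*Case 1: some such item $s$ has $m$ predecessors and $m$ successors, all shared.* These items belong to the bundle. The predecessors and the successors lie in opposite directions from $s$. Let $t$ be the item $m$ steps away in a direction in which $s$ is blocked.

Consecutive legs overlap only in their endpoints, so $\mathrm{tot}(s,t)\ge\frac12m\cdot\sigma/600=\sigma$. Therefore, $\mathrm{near}(s,t)\ge d/100$, and some leg in $U$ has width at least $d/(100m)$. By Lemma 4.2(3), this width is at most $3\kappa(U)$.

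*Case 2: there is no such item.* One-sided items occur only at the ends of chains. So, from each deep blocked item $s$, the chain ends within $m$ steps in some direction. Let $s=z_0,\dots,z_j$ be this part of the chain.

Lemma 4.2(1) gives $\varphi(z_i)\le\kappa(z_i)+\varphi(z_{i+1})$ for $i<j$, and $\varphi(z_j)\le\kappa(z_j)$. Thus, $\varphi(s)\le\sum_i\kappa(z_i)$. Each item appears in at most $2m+1$ of these sums, so $(2m+1)\kappa(U)\ge d/300$. ∎

### 7.2 The Marking Rules

The *landmarks* are the breakpoints, the first and last columns of all sides, and the two ends of the timeline. There are $O(K/d)$ of them. A cell is *safe* if its neighborhood contains no landmark and no element of $M_{4d}$.

The set $M_d$ consists of the positions marked by the following rules.

- **(R1)** Mark the neighborhood of every cell that is not safe.
- **(R2)** Consider every scale $D\ge4d$ and every local tree, with end positions $t<t'$, such that $t$ or $t'$ lies in $M_D$ but $[t,t']\not\subseteq M_D$. Mark the interval from $t-r$ to the end of the $(D/d)$-th safe cell contained in $[t,t']$, or to $t'+r$ if there are fewer such cells. Mark the symmetric interval from the right.
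- **(R3)** Mark the neighborhood of every cell in which the columns of shallow items have total $\varphi$-weight at least $d/300$.
- **(R4)** For every side and every power of two $\sigma\in[d,4R]$, take the first and the last $\lfloor CK/d\rfloor+4$ cells that are both safe and $\sigma$-heavy. Mark their neighborhoods.

Rule (R1) ensures that $M_{4d}\subseteq M_d$.

**Lemma 7.4 (Size and construction).** *We have $|M_1|=O(K^3\log^2K)$, and all sets $M_d$ can be built in $\tilde O(N)$ time.*

*Proof.* *Rules (R3) and (R4).* Apart from three items, the items made shallow by one breakpoint have total weight $O(K)$. So (R3) marks $O((K/d)^2)$ cells. Rule (R4) marks $O((K/d)^2\log K)$ cells.

*The number of intervals.* Let $\nu_d$ be the number of maximal intervals of $M_d$. Local trees are disjoint, so at most $2\nu_D$ of them qualify in (R2) for a given $D$. Hence,
$$\nu_d\le\nu_{4d}+4\sum_{D\ge4d}\nu_D+O((K/d)^2\log K).$$
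Since $\frac1{16}+\frac4{15}<1$, induction gives $\nu_d=O((K/d)^2\log K)$.

*The total length.* An interval of (R2) meets $O(D/d)$ safe cells, and its other cells are already marked by (R1). Therefore,
$$|M_d|\le|M_{4d}|+O(r)\Bigl(\nu_{4d}+\sum_{D\ge4d}\nu_D\frac Dd+(K/d)^2\log K\Bigr)=|M_{4d}|+O(K^3\log K).$$
There are $O(\log K)$ scales.

*Running time.* Zones, bundles, local trees, and shallow items are found by scans and sorting. To test whether $s$ is blocked, it suffices to inspect, in each direction, the farthest $t$ with $\mathrm{near}(s,t)<d/100$. We find it by binary search on prefix sums of $\varphi$. Each rule then takes $\tilde O(N)$ time. ∎

### 7.3 Proof of the Localization Theorem

By Lemma 7.4, it remains to prove (1). Suppose that $\delta(x)\ge d$ but $x\notin M_d$.

By (R1), the cell of $x$ and its two neighbors are safe. They lie in one proper zone and satisfy $\delta<4d$. By Observation 6.2, their linked columns all belong to one side of one bundle.

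Walk from $x$ to the left until reaching a position with $\delta<d/100$ or making $r$ steps. Let $x_1$ be the position reached, and define $x_2$ symmetrically. Let $I$ be the interval of columns between $x_1$ and $x_2$. It lies in the three cells above, and $\delta\ge d/100$ at all its inner positions.

We show that one of these cells is heavy and that (R4) marks it.

**Claim 7.5 (Nearby local trees are cheap).** *Every local tree $T$ meeting $I$ satisfies $\kappa(T)\le180d$.*

*Proof.* Let $t<t'$ be the end positions of $T$. No arc is anchored in a subinterval of $T$. So Lemma 6.3(a) proves the claim if $\delta(t),\delta(t')<4d$.

Otherwise, choose the scale $D\ge4d$ with $D\le\max(\delta(t),\delta(t'))<4D$. The same lemma gives $\kappa(T)\le180D$. One end of $T$ lies in $M_D$, whereas the positions of $I$ do not. Thus, (R2) applies to $T$ and $D$. Since $x$ is unmarked and within distance $r$ of $T$, it lies in $[t,t']$.

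If $\delta$ vanished somewhere in $[t,x]$ and somewhere in $[x,t']$, then Lemma 6.3(a) would give $\delta(x)\le d/250$. So $\delta>0$ from $x$ to one end of $T$.

Each safe cell on this way splits into $2000d$ displaced intervals, whose witnesses lie in $T$. By Lemma 5.3, there are at most $3\cdot180D/(2000d)<D/d$ such cells. Hence, (R2) marks $x$, a contradiction. ∎

Let $Y$ be the set of deep linked items of $\operatorname{dom}S$ that have a column in $I$. Let $\sigma$ be the least power of two that is at least $d$ and at least $\mathrm{len}(y)$ for all $y\in Y$. Then $\sigma\le4R$. Below, *blocked* means $\sigma$-blocked for the side that meets $I$. We first observe that

$$\text{every }y\in Y\text{ whose image is shared is blocked.}\tag{2}$$

Indeed, the column of $y$ is adjacent to an inner position of $I$. So $y$ is not fixed, and its leg on this side has width at least $d/100$ by Lemma 4.2(3). Since $y$ is deep, $S(y)$ belongs to the same bundle. In the direction of $S(y)$, every $t$ with $\mathrm{near}(y,t)<d/100$ lies strictly before $S(y)$. It therefore has $\mathrm{tot}(y,t)<\mathrm{len}(y)\le\sigma$.

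**Claim 7.6 (Displacement is forced).** *The columns of $I$ that are shallow or blocked have total $\varphi$-weight at least $d/50$.*

*Proof.* Suppose not. Consider an arc anchored in $I$. If its tail is deep, then both its ends are linked, and the tail is blocked by (2). So every such tail is shallow or blocked. A load is at most the $\varphi$-weight of the tail, so $W(I)<d/50$.

*Case 1: $\delta(x_1),\delta(x_2)<d/100$.* Lemma 6.3(a) gives
$$\delta(x)\le20\,(d/50+d/50+d/5000)<d,$$
a contradiction.

*Case 2: otherwise.* Now $I$ has at least $r$ columns, so it contains $2000d$ disjoint displaced intervals. By Lemma 6.3(a), the columns of $I$ that are not linked have total charge at most $180d$. At most two local trees meet $I$ without lying in it. By Claim 7.5, each has charge at most $180d$.

The witness of a displaced interval without linked columns is one of the busy columns just counted. So there are at most $3\cdot540d$ such intervals. Fewer than $d/50$ intervals contain a shallow or blocked column. Hence, some interval $J$ contains a linked column but no shallow or blocked one.

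A linked column that is not blocked has other linked columns within distance $d$ in both directions. Therefore, $J$ contains at least $L/d>7K$ linked columns. At most $6K$ of them are busy, and at most $K$ have a one-sided image. Any other one belongs to an item of $Y$ with a shared image. This item is blocked by (2), a contradiction. ∎

Since (R3) does not mark $x$, the shallow columns of $I$ have weight less than $d/100$. By Claim 7.6, its deep blocked columns have weight more than $d/100$. Thus, the cell of $x$ or one of its neighbors is $\sigma$-heavy. Call this cell $Z$.

**Claim 7.7 (Long moves extend to an end of the bundle).** *Let $s,t\in\operatorname{dom}S$ be items of the bundle whose columns on our side lie before and after $I$, respectively. Then $\mathrm{len}(s)+\mathrm{len}(t)\ge\sigma/300$.*

*Proof.* Let $I'$ be the region between $s$ and $t$ as in Lemma 6.3(b). Put $A=\mathrm{len}(s)+\mathrm{len}(t)+d/5000$. By Lemma 4.2(2,3), the parameter $X$ of $I'$ is at most $A$. Hence, $\kappa(I')\le20A$ and $\delta\le20A$ on $I'$. In particular, $d\le\delta(x)\le20A$.

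Extend $I'$ by the spans of the legs leaving $s$ and $t$. The extended region has charge at most $21A$ and displacement at most $20A$. By monotonicity, it contains both outgoing legs of every $y\in Y$. So Lemma 4.2(3) gives $\mathrm{len}(y)\le2(21A+40A)=122A$.

It follows that $\sigma\le244A\le244(\mathrm{len}(s)+\mathrm{len}(t))+\sigma/20$, which proves the claim. ∎

By Claim 7.7, on at least one side of $I$, all items of the bundle that belong to $\operatorname{dom}S$ have $\mathrm{len}\ge\sigma/600$. By symmetry, assume that this holds before $I$.

Apply Lemma 7.3 to the safe $\sigma$-heavy cells that lie at least three cells before the cell of $x$. There are at most $CK/d$ of them, and at most three further cells precede $Z$. Hence, (R4) marks the neighborhood of $Z$, which contains $x$. This contradiction proves (1) and Theorem 7.1. ∎

## 8 Computing an Initial Mapping

This section finds an approximately optimal mapping for unit costs. Stronger approximation results are known [BGHS19, HKNS26]. We give a direct proof because we need an explicit mapping, computed deterministically within the following time bound.

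**Lemma 8.1 (Initial mapping).** *Given forests with $N$ nodes and an integer $k\ge1$, one can, in $\tilde O(N+k^4)$ time, either find a mapping with $O(k\log^3N)$ edits or correctly report that every mapping has more than $k$ edits.*

*Proof.* We may assume that $k\le N$, that $F$ is nonempty, and that the numbers of nodes differ by at most $k$. Build the hierarchy of Fact 3.4 for $F$, with $h$ levels. Put $\Lambda=75h$ and $\gamma=32h\Lambda$. Let $\ell$ be the least integer with $\Lambda^\ell>2k$.

A *call of order $j$* receives a cluster $P$ and an *offset* for each of its intervals. It either fails or returns a label-preserving partial map from $P$ to the nodes of $G$. On each interval of $P$, this map is increasing on parentheses and shifts them by the offset, up to an error of $4\Lambda^j$. The call also returns a *price*, which is an upper bound on the number of unmapped nodes of $P$.

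*Order $0$.* Test whether each interval occurs in $G$ at its offset. If there are two intervals, also test whether the images of the two parentheses next to the gap form a node of $G$. If the tests succeed, the translations map nodes to nodes, and we return them at price $0$. Otherwise, we fail. With a longest-common-extension data structure, this takes constant time.

*Order $j\ge1$.* Explore the hierarchy downward, starting with $P$ itself. For each visited cluster, make calls of order $j-1$. For each of its intervals, try as offsets all multiples of $\Lambda^{j-1}$ within $2\Lambda^j$ of the offset of the enclosing interval of $P$.

*Accept* the cluster, with its cheapest map, if some price is at most $(j-1)\gamma\Lambda^{j-1}$. Otherwise, *reject* it and visit its children, if any. Fail once the number $\rho$ of rejected clusters reaches $h\Lambda$.

If $\rho=0$, return the accepted map and its price. Otherwise, take the union of the accepted maps. Discard every node with a parenthesis among the first or last $4\Lambda^j$ of an interval of its accepted cluster.

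Within an interval of $P$, all shifts are within $2\Lambda^j+4\Lambda^{j-1}\le4\Lambda^j$ of its offset. The remaining parentheses from different intervals of accepted clusters are more than $8\Lambda^j$ apart. So the union is increasing on each interval of $P$.

The accepted clusters and rejected leaves partition $P$ into at most $\rho+1$ parts, and each part loses at most $16\Lambda^j$ further nodes. We set the price to the sum of the accepted prices plus $32\rho\Lambda^j$.

*Correctness.* Suppose that a mapping with at most $k$ edits exists. For a parenthesis $p$ of $F$, let $i(p)$ count the unmatched parentheses of $G$ immediately before its image, with $i(p)=0$ if $p$ is unmatched. Let $e(p)=i(p)+1$ if $p$ is unmatched or relabeled, and $e(p)=i(p)$ otherwise. Then $e(F)\le2k$.

Let $s(p)$ be $\sum_{p'\le p}i(p')$ minus the number of unmatched $p'<p$. A matched parenthesis $p$ has image $p+s(p)$. On any interval $I$, the function $s$ varies by at most $e(I)$.

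A call of order $j$ is *good* if $e(P)<\Lambda^j$ and each interval $I$ has offset $s(\min I)$, rounded down to a multiple of $\Lambda^j$. We claim that a good call succeeds with price at most $j\gamma e(P)$. This is clear for $j=0$.

For $j\ge1$, every visited cluster $P'$ with $e(P')<\Lambda^{j-1}$ receives a good call. So it is accepted with price at most $(j-1)\gamma e(P')$. The acceptance threshold gives the same bound for every other accepted cluster.

Clusters on one level are disjoint, so $\rho\le he(P)/\Lambda^{j-1}<h\Lambda$. Thus, the call succeeds, and $32\rho\Lambda^j\le\gamma e(P)$. This proves the claim.

The call of order $\ell$ for the whole forest, with offset $0$, is good. If it fails or its price exceeds $2k\ell\gamma$, we report that no mapping has at most $k$ edits. Otherwise, it returns a mapping with at most $4k\ell\gamma+k=O(k\log^3N)$ edits.

*Running time.* Each call makes at most $3h\Lambda\cdot25\Lambda^2=\Lambda^4$ calls, so there are $O(\Lambda^{4\ell})=\tilde O(k^4)$ calls in total. Calls store only prices and pointers to their accepted calls. The final map is assembled once, in $O(\ell N)$ time. ∎

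## 9 Assembly and Main Theorem

### 9.1 From Approximate to Optimal Mappings

*Proof of Theorem 1.2.* Reduce the timeline by Lemma 5.2, and compute $M$ by Theorem 7.1. *Keep* every item that is not clean or has a column adjacent to a position of $M$. This keeps $O(K^3\log^2K)$ items.

Replace every maximal interval of the other columns by a *pin*: a leaf with a fresh label, present in both forests. Give cost $K+1$ to every edit involving a pin label. The resulting forests $F^*,G^*$ have $O(K^3\log^2K)$ nodes.

Let $S$ be optimal for the reduced forests. None of its legs ends at or passes over a replaced column. So its restriction to the kept items, together with the identity on the pins, is a mapping from $F^*$ to $G^*$ of no larger cost.

Conversely, every mapping from $F^*$ to $G^*$ of cost at most $K$ fixes all pins. Adding the identity on the replaced items, which are clean, gives a mapping of the reduced forests with the same cost. ∎

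Applying Fact 3.2 to $F^*,G^*$ and extending the result as above gives the following.

**Corollary 9.1 (Improving a mapping).** *Under the assumptions of Theorem 1.2, one can compute in $\tilde O(N+K^5)$ time forests with at most $N$ nodes, together with a mapping between them that is optimal for the given metric. These forests have the same value $\mathrm{ted}^{w'}_{\le K}$ as the input for every normalized $w'$.*

### 9.2 Proof of the Main Theorem

*Proof of Theorem 1.1.* We first compute $\mathrm{ted}^w_{\le k}(F,G)$ for a given integer $k\ge2$.

*Capped weights.* For $c\ge1$, the function $w_c=\min(w,c)$ is a normalized metric. The function $w_1$ gives unit costs, and we have $w_c\le w$ and $w_{2c}\le2w_c$. If $c>k$, then $\mathrm{ted}^{w_c}_{\le k}=\mathrm{ted}^w_{\le k}$.

*The algorithm.* Apply Fact 3.1, which leaves $O(k^5)$ nodes. Then apply Lemma 8.1. If it finds no mapping, the distance exceeds $k$. Otherwise, we have a mapping of $w_1$-cost at most an integer $K=O(k\log^3k)$, and we may take $K\ge2k$.

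For $c=1,2,4,\dots$, up to the first power of two above $k$, apply Corollary 9.1 to $w_c$ and the current mapping. Continue with the forests and the mapping that it returns. These replacements preserve $\mathrm{ted}^{w'}_{\le k}$ for all normalized $w'$.

If the returned mapping costs more than $k$, then the distance under $w$ exceeds $k$, and we stop. Otherwise, its $w_{2c}$-cost is at most $2k\le K$, as the next round requires. The last round yields the distance. There are $O(\log k)$ rounds, so the total time is $O(n+k^5\operatorname{polylog}k)$.

*Unknown distance.* Start with the largest threshold $k\ge2$ for which the second term is at most $n$, or with $k=2$ if there is none. Double the threshold until the result is finite. The bounds on the second term grow geometrically, and the last threshold is either the initial one or less than twice the distance. This gives the claimed running time. ∎
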